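# Posterior contraction for reversible diffusions without rescaling or minimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian estimation of the potential of a continuously observed reversible diffusion on the $d$-dimensional torus. For every fixed centred Gaussian prior with $C^1$ paths, the $L^2$ prior mass condition alone implies posterior contraction of the drift in $L^2$. In particular, unscaled Matérn priors attain the minimax rate $T^{-s/(2s+d)}$ for all $s>0$ and all $d$. For general priors, the usual prior mass and entropy conditions need only a mild $H^u$ bound with $u>(d/2)\vee1$, and for $d\ge2$ the index $d/2$ cannot be lowered. We also obtain optimal $L^2$ rates for $p$-exponential priors, adaptation to all $s>0$ without logarithmic loss, and rates for non-periodic potentials. The main tool is a comparison of the $L^2$ norm with the norm along the observed path.

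**Keywords:** Bayesian nonparametrics, multi-dimensional diffusions, Gaussian processes, adaptation, matrix concentration.

## 1. Introduction

Let $X^T=(X_t:0\le t\le T)$ be a continuously observed path of the diffusion
$$dX_t=\nabla B(X_t)\,dt+dW_t,\qquad X_0=x_0\in\mathbb R^d,\tag{1}$$
where $W$ is a standard Brownian motion and $B$ is an unknown periodic potential. Modulo $\mathbb Z^d$, the process is reversible with invariant density proportional to $e^{2B}$. We put a prior on $B$ and ask how fast the posterior concentrates in $L^2$ around the true drift $\nabla B_0$ as $T\to\infty$.

For $d=1$, local time gives optimal and adaptive rates [23, 24]. For general $d$, Nickl and Ray [16] treated truncated Gaussian priors on non-gradient drifts. They obtained the optimal rate up to a logarithm for smoothness $s>(d-1)\vee1$, and remarked that the truncation level can be randomised. For kernel estimators, see [5, 20].

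Priors on the potential were first analysed by Giordano and Ray [12]. They proved the rate $T^{-s/(2s+d)}$ for $B_0\in H^{s+1}$ with $s>(d-1)\vee(1/2)$, using Gaussian priors with sufficiently smooth paths, shrunk by the factor $T^{-d/(4s+2d)}$. For $p$-exponential priors they obtained this rate in $L^p$, $p\le2$, when $s>d/p+(d/2)\vee2$. They left adaptation and non-periodic potentials open [12, Sections 3.1 and 3.2]. Their later paper [13] also records contraction for non-rescaled Gaussian priors as an open problem.

We remove these restrictions.

- For Gaussian priors, prior mass in $L^2$ suffices. No rescaling or minimal smoothness is needed (Theorem 2.1).
- The $p$-exponential priors of [12] attain the optimal rate in $L^2$ for every $s>0$. Untruncated, they attain it over spatially inhomogeneous Besov classes (Theorem 2.2).
- For general priors, the uniform Hölder bound of [12] is replaced by a growing Sobolev bound, whose index is sharp (Theorem 2.3 and Proposition 2.4).
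- One prior, independent of $T$, attains the optimal rate for all $s>0$ at once (Theorem 3.1).
- On $\mathbb R^d$, Gaussian posteriors contract locally in $L^2$ at the prior mass rate, with no spectral gap assumption (Theorem 3.2).

The likelihood measures distances by the path norm $\|f\|_T^2=T^{-1}\int_0^T|f(X_t)|^2dt$. Giordano and Ray bypass this norm by estimating the invariant density, and they use the rescaling to control the nonlinear map $B\mapsto e^{2B}$. We compare $\|\cdot\|_T$ with $\|\cdot\|_2$ directly, as Nickl and Ray did on wavelet spaces, but over a much larger range. For $d\ge3$, on any linear space where $\|v\|_\infty^2\le K\|v\|_2^2$, the two norms are equivalent once
$$T\gtrsim K^{1-2/d}\log K .$$
This condition is optimal.

With $n$ independent design points the corresponding condition is $n\gtrsim K\log K$ [4]. Rosa [18] recently used such matrix bounds to remove minimal smoothness conditions in Bayesian regression. Matrix inequalities for Markov chains appear in [15, 17]. Our gain from $K$ to $K^{1-2/d}$ comes from iterating Tropp's matrix martingale argument [21] over dyadic time scales. A scalar counterpart of the gain is present in the variance bounds of Dalalyan and Reiß [5]. Given the norm comparison, we use the testing method of [10] for general priors, and the bias–variance analysis of kernel ridge regression [3, 18] for Gaussian ones.

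## 2. Main results

### 2.1. Notation

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We write $\|\cdot\|_q$ for the $L^q(\mathbb T^d)$ norm, and $H^s$ and $B^s_{pp}$ for Sobolev and Besov spaces of functions or vector fields. The Euclidean norm is $|\cdot|$, and sequence norms are $|\cdot|_p$. Potentials on $\mathbb T^d$ have mean zero, and $\dot C^1$ is the space of continuously differentiable ones. Inequalities between symmetric operators refer to quadratic forms, and $\|\theta\|_M^2=\langle\theta,M\theta\rangle$.

Let $(\Phi_{lj})_{l\ge0,j}$ be a sufficiently regular orthonormal wavelet basis of the mean-zero functions in $L^2$, with about $2^{ld}$ elements at level $l$. Periodised Meyer wavelets serve for all smoothness levels at once. We write $B=\sum_{l,j}2^{-l}\beta_{lj}\Phi_{lj}$ and $\beta_l=(\beta_{lj})_j$. Then [11, Chapter 4]
$$\|\nabla B\|_2\simeq|\beta|_2,\qquad \|\nabla B\|_\infty\lesssim\sum_l2^{ld/2}|\beta_l|_\infty,\qquad \|B\|_{B^{s+1}_{pp}}^p\simeq\sum_l2^{lp(s+d/2-d/p)}|\beta_l|_p^p .\tag{2}$$

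### 2.2. The diffusion model and the posterior

Let $P_0$ and $E_0$ refer to the true potential $B_0$. Except in Section 3.2, we assume the following.

**Condition 2.1.** $B_0\in H^1$, and $X$ is a weak solution of (1) with $B=B_0$ whose projection to $\mathbb T^d$ is Markov with transition densities $p_t$. For some $A\ge1$ and all $x,y$,
$$p_t(x,y)\le At^{-d/2}\ \ (0<t\le1),\qquad p_1(x,y)\ge A^{-1},\qquad E_0\int_0^1|\nabla B_0(X_t)|^2dt\le A .$$

The first bound gives $p_t\le A$ for $t\ge1$. Together with Hölder's inequality, it yields
$$E_0\int_1^T|f(X_t)|^2dt\le AT\|f\|_2^2,\qquad E_0\int_0^1|f(X_t)|^2dt\lesssim\|f\|_q^2\quad(q>d\vee2).\tag{3}$$

The condition asks little of $B_0$. If $B_0$ is bounded, the generator $\frac12e^{-2B_0}\nabla\cdot(e^{2B_0}\nabla)$ is uniformly elliptic. The two bounds on $p_t$ are then Aronson's estimates, with constants depending only on $d$ and $\|B_0\|_\infty$ [2, 19]. For $B_0\in H^1\cap L^\infty$, the associated diffusion solves (1) for almost every $x_0$. It does so for every $x_0$ if $\nabla B_0\in L^q$ with $q>d\vee2$ [9, Chapter 5]. Condition 2.1 therefore holds in the following cases.

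- For every $x_0$, if $B_0$ is Lipschitz or $B_0\in H^{s+1}$ with $s>(d/2-1)_+$. This follows from (3) and the Sobolev embedding.
- For almost every $x_0$, if $B_0\in H^1\cap L^\infty$. Indeed, the last expectation in the condition is integrable in $x_0$ against the invariant measure.

For a prior $\Pi=\Pi_T$ on $\dot C^1$, the posterior is
$$d\Pi(B|X^T)\propto e^{\ell_T(B)}d\Pi(B),\qquad \ell_T(B)=\int_0^T\nabla B(X_t)\cdot dX_t-\frac12\int_0^T|\nabla B(X_t)|^2dt,$$
where $\ell_T$ is taken jointly measurable. We say that it *contracts at rate* $\varepsilon_T$ if
$$E_0\Pi\big(B:\|\nabla B-\nabla B_0\|_2\ge M_T\varepsilon_T\,\big|\,X^T\big)\to0\qquad\text{for every }M_T\to\infty.\tag{4}$$
Our proofs give (4) uniformly over sets of $B_0$ on which $A$, and the constants and norms in the hypotheses, are bounded. The *prior mass condition* is that, for some $C_0$ and all large $T$,
$$\Pi\big(B:\|\nabla B-\nabla B_0\|_2\le C_0\varepsilon_T\big)\ge e^{-C_0T\varepsilon_T^2}.\tag{5}$$

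### 2.3. Gaussian priors

Let $\Pi=\Pi_T$ be a centred Gaussian Borel probability measure on $\dot C^1$, with reproducing kernel Hilbert space (RKHS) $\mathbb H$. Let $(\lambda_k)$ be the nonzero eigenvalues of the covariance operator of $\nabla B$ in $L^2$. We assume
$$\kappa^2:=\sup_T\sup_xE^\Pi|\nabla B(x)|^2<\infty.\tag{6}$$
By Fernique's theorem, (6) is automatic when the prior does not depend on $T$.

**Theorem 2.1.** *Let $\varepsilon_T\ge T^{-1/2}$, and suppose there are $h_T\in\mathbb H$ with*
$$\|\nabla h_T-\nabla B_0\|_2^2+\frac{\|h_T\|_{\mathbb H}^2}{T}+\sum_k\frac{\lambda_k}{1+T\lambda_k}=O(\varepsilon_T^2).\tag{7}$$
*This is the case whenever (5) holds. Then*
$$E^\Pi\big[\|\nabla B-\nabla B_0\|_2^2\,\big|\,X^T\big]=O_{P_0}(\varepsilon_T^2).$$
*In particular, the posterior contracts, and the posterior mean converges, at rate $\varepsilon_T$.*

*Suppose also that $T\varepsilon_T^2\to\infty$, and that either $\|\nabla h_T-\nabla B_0\|_\infty=O(\varepsilon_T)$ or $\|\nabla h_T-\nabla B_0\|_2=o(\varepsilon_T)$. Then $M_T$ in (4) can be a large constant.*

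The proof also shows that, with probability tending to one, the posterior risk is at least a constant times the sum in (7).

**Example 2.1 (Matérn priors without rescaling).** For $\alpha>0$, let $\Pi$ be the periodic Matérn prior whose RKHS consists of the mean-zero functions in $H^{\alpha+1+d/2}$. Its paths are $C^1$, and $\lambda_k\simeq k^{-1-2\alpha/d}$. Let $B_0\in H^{s+1}$ with $s>0$, and let $h_T$ be its Fourier projection onto frequencies up to $T^{1/(2\alpha+d)}$. Then (7) holds with
$$\varepsilon_T=T^{-(\alpha\wedge s)/(2\alpha+d)}.$$
For $\alpha=s$ this is $T^{-s/(2s+d)}$. The projection error is then $o(\varepsilon_T)$, so $M_T$ can be constant.

**Example 2.2 (rescaled priors).** Take a Gaussian element of $\dot C^1$ whose RKHS embeds in $H^{s+1}$ with $s>d/2$, and multiply it by $T^{-d/(4s+2d)}$. The Sobolev embedding gives (6). The min–max principle gives $T\lambda_k\lesssim(T^{d/(2s+d)}/k)^{2s/d}$, so the sum in (7) is $O(T^{-2s/(2s+d)})$. Theorem 2.1 thus contains [12, Theorem 2.1].

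**Remark 2.1 (minimax rates).** The rate $T^{-s/(2s+d)}$ is optimal over balls of $B^{s+1}_{pp}$, including $H^{s+1}$, even if the drift is bounded. To see this, let $2^J\simeq T^{1/(2s+d)}$ and $\beta_{Jj}=cT^{-1/2}\omega_j$ with $\omega_j\in\{0,1\}$, all other coefficients being zero. By (2), these potentials have Besov norm $O(c)$ and $\|\nabla B\|_\infty\lesssim c2^{-Js}$. Their Kullback–Leibler divergence from Brownian motion is at most $T\|\nabla B\|_\infty^2/2\lesssim c^22^{Jd}$. The Varshamov–Gilbert bound provides $e^{c'2^{Jd}}$ of them at mutual distance $\gtrsim c2^{-Js}$. For small $c$, [22, Theorem 2.5] gives the lower bound.

**Remark 2.2 (unbounded potentials).** For $s<d/2-1$, no estimator is uniformly consistent over the smooth elements of an $H^{s+1}$ ball, so some assumption like boundedness is needed. Let $\chi$ be smooth, compactly supported and of mean zero, with $\chi(y)=-|y|^2$ for $|y|\le1$. For $0<b<d/2-1-s$, the potential $r^{-b}\chi((x-x_0)/r)$ tends to zero in $H^{s+1}$ as $r\to0$. Within distance $r$ of $x_0$, the process is Ornstein–Uhlenbeck. It leaves this ball before time $T$ with probability $\lesssim Tr^{-2-b}e^{-cr^{-b}}\to0$. A fixed bump placed elsewhere therefore cannot be detected.

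### 2.4. $p$-exponential priors

For $p\in[1,2]$, let $\xi_{lj}$ be independent with density proportional to $e^{-|x|^p/p}$. As in [1, 12], consider
$$B=T^{-\frac{d}{p(2s+d)}}\sum_{l\le\mathcal J}\sum_j2^{-l(s+1+d/2-d/p)}\xi_{lj}\Phi_{lj}.\tag{8}$$

**Theorem 2.2.** *For the prior (8), statement (4) holds with $\varepsilon_T=T^{-s/(2s+d)}$ and $M_T$ a large constant in each of the following cases:*

(a) *$2^{\mathcal J}\simeq T^{1/(2s+d)}$, $s>0$ and $B_0\in H^{s+1}$;*

(b) *$\mathcal J=\infty$, $s>d/p$ and $B_0\in B^{s+1}_{pp}$.*

Part (a) strengthens the loss in [12, Theorem 2.4] from $L^p$ to $L^2$ and removes its lower bound on $s$. Part (b) covers the spatially inhomogeneous potentials for which these priors are designed.

### 2.5. A general contraction theorem

Distances and diameters in this subsection refer to $\|\nabla B-\nabla B'\|_2$.

**Theorem 2.3.** *Let $u>(d/2)\vee1$, $\varepsilon_T\to0$ and $T\varepsilon_T^2\to\infty$. Let $\Pi=\Pi_T$ be priors on $\dot C^1$ satisfying (5). Suppose that for every $L>0$ there are $D>0$ and measurable sets $\Theta_T$ such that, for large $T$:*

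(i) *$\Pi(\Theta_T^c)\le e^{-LT\varepsilon_T^2}$;*

(ii) *for $r\ge D\varepsilon_T$, every subset of $\Theta_T$ of diameter at most $2r$ is covered by $e^{DT\varepsilon_T^2}$ sets of diameter at most $r$;*

(iii) *every $B\in\Theta_T$ can be written as $B_1+B_2$ with $B_1,B_2\in\dot C^1$ and*
$$\|\nabla B_1\|_\infty\le D\varepsilon_T,\qquad\|B_2\|_{H^u}\le D\sqrt T\varepsilon_T.$$

*Then the posterior contracts at rate $\varepsilon_T$. If $B_0\in H^u$, then $M_T$ in (4) can be a large constant.*

Condition (ii) is the usual local entropy bound. It holds if $\Theta_T$ has metric entropy $O(T\varepsilon_T^2)$ at a radius $O(\varepsilon_T)$. It also holds if $\Theta_T$ lies within $O(\varepsilon_T)$ of a linear space of dimension $O(T\varepsilon_T^2)$.

Only (iii) is special to diffusions. The general theorem of [12] requires $\Theta_T$ to be bounded in $C^{(d/2+\eta)\vee2}$ for some $\eta>0$, and also restricts the rate. Such a bound implies (iii) with $B_1=0$. In (iii) the norm is weaker and may grow like $\sqrt T\varepsilon_T$, as it does for unscaled Gaussian priors. One might hope to drop (iii) altogether, but even its index cannot be lowered.

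**Proposition 2.4.** *Let $d\ge2$, $u<d/2$, $B_0=0$, and let $\varepsilon_T$ be as in Theorem 2.3. There are $\gamma>0$ and priors satisfying (5) and (i)–(iii) such that*
$$E_0\Pi\big(\|\nabla B-\nabla B_0\|_2\ge T^\gamma\varepsilon_T\,\big|\,X^T\big)\to1/2.$$

## 3. Generalizations and extensions

### 3.1. Adaptation

Let $\pi$ be a continuous, positive probability density on $(0,\infty)$, and let $\xi_{lj}$ be independent standard normal variables. Put
$$B=\sum_{l\le\mathcal J}\sum_j2^{-l(\alpha+1+d/2)}\xi_{lj}\Phi_{lj},$$
with one of the following hyperpriors.

- **(A)** $\alpha$ has density $\pi$ and, independently, $\Pi(\mathcal J=m)\propto\exp(-2^{md})$ for $m\ge0$.
- **(B)** $\mathcal J=\infty$, and $\alpha$ has density proportional to $\pi(\alpha)\exp(-T^{d/(2\alpha+d)})$.

Prior (A) does not depend on $T$, and its law for $\mathcal J$ is the one suggested in [16]. Prior (B) is a multi-dimensional version of a prior of van Waaij and van Zanten [24].

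**Theorem 3.1.** *For either prior, every $s>0$ and every $B_0\in H^{s+1}$ satisfying Condition 2.1, the posterior contracts at rate $T^{-s/(2s+d)}$. If $s>(d/2-1)_+$, then $M_T$ can be a large constant.*

### 3.2. Non-periodic potentials

Now let $B_0:\mathbb R^d\to\mathbb R$ be locally Lipschitz. Assume that $\mu_0\propto e^{2B_0}$ is a probability density and that $\nabla B_0\in L^2(\mu_0)$. Let $X$ be the stationary solution of the equation in (1).

**Theorem 3.2.** *Let $\Pi$ be a fixed centred Gaussian measure on $C^1(\mathbb R^d)$ with $E^\Pi\|\nabla B\|^2_{L^2(\mu_0)}<\infty$, and put*
$$F_T=-2\log\int\exp\Big(-\frac T2\|\nabla B-\nabla B_0\|^2_{L^2(\mu_0)}\Big)d\Pi(B).$$
*Then, for every bounded Borel set $\mathcal O$,*
$$E^\Pi\big[\|\nabla B-\nabla B_0\|^2_{L^2(\mathcal O)}\,\big|\,X^T\big]=O_{P_0}\big((1+F_T)/T\big).$$
*In particular, let $\Pi$ be the Matérn prior with RKHS $H^{s+1+d/2}(\mathbb R^d)$, $s>0$. Suppose that $B_0(x)\le C-c|x|^b$ for some $b,c,C>0$, and that the $H^{s+1}$ norms of $B_0$ on unit balls grow at most polynomially. Then the right-hand side is $O_{P_0}(T^{-2s/(2s+d)})$.*

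If (5) holds with the norm of $L^2(\mu_0)$, then $F_T=O(T\varepsilon_T^2)$.

### 3.3. Non-reversible drifts and other losses

The gradient form of the drift is used only to verify Condition 2.1, and Aronson's estimates also hold for bounded measurable drifts [2]. Theorems 2.1 and 2.3 therefore hold, with the same proofs, for a bounded periodic true drift and priors on continuous vector fields $b$. In (iii) one then uses $\|b_1\|_\infty$ and $\|b_2\|_{H^{u-1}}$.

We treat only $L^2$ losses. The general theorem of [12] also has a version in $L^q$, $q<2$, under approximation conditions in that weaker norm, which we do not consider.

## 4. Proof of Theorem 2.3

For vector fields $f$ and $g$, put
$$\langle f,g\rangle_T=\frac1T\int_0^Tf(X_t)\cdot g(X_t)\,dt,\qquad\|f\|_T^2=\langle f,f\rangle_T,\qquad Z(f)=\int_0^Tf(X_t)\cdot dW_t .$$
Whenever $\|f\|_T<\infty$ almost surely, the exponential supermartingale gives
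$$E_0\exp\big(Z(f)-\tfrac T2\|f\|_T^2\big)\le1.\tag{9}$$

### 4.1. Concentration of the path norm

Let $\rho_d(K)$ equal $1$ if $d=1$, $(1+\log K)^2$ if $d=2$, and $K^{1-2/d}$ if $d\ge3$.

**Proposition 4.1.** *Let $K\ge1$, and let $V$ be a finite-dimensional space of Borel vector fields with*
$$\sup_x|v(x)|^2\le K\|v\|_2^2\qquad(v\in V).\tag{10}$$
*There is $C=C(d,A)$ such that, for $T\ge2$ and $z\ge1$, with probability at least $1-e^{-z}$, all $v\in V$ satisfy*
$$\Big(\frac1{4A}-\Delta\Big)\|v\|_2^2\le\|v\|_T^2\le(2A+\Delta)\|v\|_2^2,\qquad\Delta=\frac{C\rho_d(K)(z+\log K)}T .$$

For $d\ge3$ the resulting condition $T\gtrsim K^{1-2/d}\log K$ cannot be improved. Fields that are constant on a grid of cubes of side $r$ have $K=r^{-d}$, and a positive lower bound requires the path to visit every cube. For Brownian motion this takes time of order $r^{2-d}\log(1/r)$ [7].

We first compare a matrix-valued function with its image under the semigroup $Q_t\Psi(x)=\int p_t(x,y)\Psi(y)dy$.

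**Lemma 4.2.** *Let $\Psi$ be a Borel function with values in the symmetric $n\times n$ matrices, with $0\le\Psi\le mI$. Let $\tau,S,z>0$ and $0<\delta\le1$. Each of the following two inequalities holds with probability at least $1-ne^{-z}$:*
$$(1-\delta)\int_0^SQ_\tau\Psi(X_t)dt-\frac{\tau mz}\delta I\ \le\ \int_\tau^{S+\tau}\Psi(X_t)dt\ \le\ (1+\delta)\int_0^SQ_\tau\Psi(X_t)dt+\frac{\tau mz}\delta I .$$

*Proof.* We may take $m=1$. Let $(\mathcal F_t)$ be the natural filtration. For $\theta\in\mathbb R$, put
$$Y_t=\theta\Psi(X_{t+\tau})-(e^\theta-1)Q_\tau\Psi(X_t).$$
Since $e^{\theta\Psi}\le I+(e^\theta-1)\Psi$, and $\log M\le M-I$ for $M>0$,
$$\log E_0[e^{\theta\Psi(X_{t+\tau})}|\mathcal F_t]\le(e^\theta-1)Q_\tau\Psi(X_t).$$
Lieb's theorem states that $M\mapsto\operatorname{tr}\exp(H+\log M)$ is concave on positive definite matrices, for each symmetric $H$. As in [21], Jensen's inequality and monotonicity of $\operatorname{tr}\exp$ then give
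$$E_0[\operatorname{tr}e^{H+Y_t}|\mathcal F_t]\le\operatorname{tr}e^H$$
for every bounded, symmetric, $\mathcal F_t$-measurable $H$.

For $t\in[0,\tau)$, let $G_t=\sum_{k\ge0:\,t+k\tau<S}Y_{t+k\tau}$. Iterating the last display gives $E_0\operatorname{tr}e^{G_t}\le n$. Since $\operatorname{tr}\exp$ is convex, the average
$$G=\frac1\tau\int_0^\tau G_t\,dt=\frac1\tau\int_0^SY_t\,dt$$
also satisfies $E_0\operatorname{tr}e^G\le n$. Hence $G\le zI$ with probability at least $1-ne^{-z}$. Take $\theta=\pm\delta$, and use $e^\delta-1\le\delta(1+\delta)$ and $1-e^{-\delta}\ge\delta(1-\delta)$. ∎

*Proof of Proposition 4.1.* Let $v_1,\dots,v_n$ be an $L^2$-orthonormal basis of $V$, and put $\Psi(x)=(v_i(x)\cdot v_k(x))_{i,k}$. Then $\int\Psi=I$, and $0\le\Psi\le KI$ by (10). Since $\Psi(x)$ has rank at most $d$, we have $n=\int\operatorname{tr}\Psi\le dK$.

Let $j_*\ge1$ be minimal with $2^{1-j_*}\le K^{-2/d}$. Put $t_0=0$ and $t_j=2^{j-j_*}$ for $1\le j\le j_*$. Define
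$$\mathcal I_j=\int_0^{T-t_j}Q_{t_j}\Psi(X_t)\,dt .$$
The matrix $\mathcal I_0$ represents $T\|\cdot\|_T^2$ on $V$. Since $t_{j_*}=1$, Condition 2.1 gives
$$A^{-1}(T-1)I\le\mathcal I_{j_*}\le AT\,I .\tag{11}$$

The same condition gives $Q_{t_j}\Psi\le m_jI$, with $m_0=K$ and $m_j=At_j^{-d/2}$ for $j\ge1$. For $j<j_*$, put $R_j=(t_{j+1}-t_j)m_j$. Then $R_0\le K^{1-2/d}$ and $R_j=At_j^{1-d/2}$ for $j\ge1$. Since $t_1\ge K^{-2/d}/2$, summing over the scales gives
$$R:=\Big(\sum_{j<j_*}\sqrt{R_j}\Big)^2\lesssim\rho_d(K).$$

Choose $\delta_j=\frac12\sqrt{R_j/R}$, so that $\sum_j\delta_j=1/2$ and $\sum_jR_j/\delta_j=2R$. Put $z'=z+\log(2nj_*)\lesssim z+\log K$. Apply Lemma 4.2 to $Q_{t_j}\Psi$ with $\tau=t_{j+1}-t_j$, $S=T-t_{j+1}$, $\delta=\delta_j$ and $z'$ in place of $z$. The integral over $[0,\tau]$ lies between $0$ and $R_jI$. Therefore, with probability at least $1-e^{-z}$, for all $j<j_*$,
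$$(1-\delta_j)\mathcal I_{j+1}-\frac{R_jz'}{\delta_j}I\le\mathcal I_j\le(1+\delta_j)\mathcal I_{j+1}+\frac{2R_jz'}{\delta_j}I .$$
We have $\prod_j(1-\delta_j)\ge1/2$ and $\prod_j(1+\delta_j)\le2$. Iteration thus yields
$$\tfrac12\mathcal I_{j_*}-2Rz'I\le\mathcal I_0\le2\mathcal I_{j_*}+8Rz'I .$$
The result follows from (11). ∎

The next lemma removes the restriction on the dimension.

**Lemma 4.3.** *Let $V_0,V_1,\dots$ be mutually $L^2$-orthogonal finite-dimensional spaces such that $V_0+\dots+V_m$ satisfies (10) with $K=3^d2^m$. Let $a>(1-2/d)_+$. For finite sums $f=\sum_mf_m$ with $f_m\in V_m$, put $[f]_a^2=\sum_m2^{am}\|f_m\|_2^2$.*

*There are $C_1$ and $T_0$, depending only on $d,A,a$, such that for $T\ge T_0$, with probability at least $1-1/T$, all such $f$ satisfy*
$$\|f\|_T\le C_1\big(\|f\|_2+T^{-1/2}[f]_a\big),\qquad\|f\|_2\le C_1\big(\|f\|_T+T^{-1/2}[f]_a\big).$$

*Proof.* Choose $a'$ with $(1-2/d)_+<a'<a$, so that $\rho_d(K)\lesssim K^{a'}$. Let $m_0=\lfloor a^{-1}\log_2T\rfloor$. Apply Proposition 4.1 to $V_0+\dots+V_{m_0}$ with $z=\log(2T)$, and to each $V_m$, $m>m_0$, with $z=\log(2T)+m$. The total failure probability is at most $1/T$.

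On the first space, $\Delta\lesssim T^{a'/a-1}\log T\to0$, so the two norms are equivalent there. For $m>m_0$ we have $\log(2T)\lesssim m$, and hence
$$\|f_m\|_T^2\lesssim\Big(1+\frac{m2^{a'm}}T\Big)\|f_m\|_2^2\lesssim c_m\frac{2^{am}}T\|f_m\|_2^2,\qquad c_m=2^{-a(m-m_0)}+m2^{-(a-a')m}.$$
The sum $\sum_{m>m_0}c_m$ is bounded uniformly in $T$. By the Cauchy–Schwarz inequality, $f'=\sum_{m>m_0}f_m$ satisfies $\|f'\|_T\lesssim T^{-1/2}[f]_a$. By orthogonality, also $\|f'\|_2\le T^{-1/2}[f]_a$. The triangle inequality finishes the proof. ∎

Let $V_0+\dots+V_m$ consist of the trigonometric vector fields with frequencies $|k|_\infty^d\le2^m$, and take $a=2(u-1)/d$. This is admissible when $u>(d/2)\vee1$, and $[f]_a\lesssim\|f\|_{H^{u-1}}$. Passing to the limit along Fejér means, we obtain events $\Omega_T$ with $P_0(\Omega_T)\to1$ on which, for all continuous $f\in H^{u-1}$,
$$\|f\|_T\le C_1\big(\|f\|_2+T^{-1/2}\|f\|_{H^{u-1}}\big),\qquad\|f\|_2\le C_1\big(\|f\|_T+T^{-1/2}\|f\|_{H^{u-1}}\big).\tag{12}$$

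### 4.2. Construction of tests and conclusion

Write $g_B=\nabla B-\nabla B_0$, $N=T\varepsilon_T^2$ and
$$\mathcal L(B)=\ell_T(B)-\ell_T(B_0)=Z(g_B)-\tfrac T2\|g_B\|_T^2 .$$

*Step 1: the denominator.* Let $\Theta_T^0$ be the sets given by the hypothesis for $L=C_0+1$. Put $S_T=\{B\in\Theta_T^0:\|g_B\|_2\le C_0\varepsilon_T\}$, so that $\Pi(S_T)\ge e^{-C_0N}/2$ for large $T$.

The space $H^{u-1}$ embeds in $L^q$ for some $q>d\vee2$. Thus (3), (iii) and Condition 2.1 give, uniformly over $B\in S_T$,
$$TE_0\|g_B\|_T^2\lesssim T\|g_B\|_2^2+\|\nabla B_1\|_\infty^2+\|B_2\|_{H^u}^2+1\lesssim N.\tag{13}$$

Fix $B_*\in S_T$ and $\eta>0$. By (13), there is $R=R(\eta)$ such that
$$\Omega_T'=\Omega_T\cap\{\|g_{B_*}\|_T\le R\varepsilon_T\}$$
has probability at least $1-\eta-o(1)$. Applying (12) and (iii) to $\nabla(B-B_*)$ shows that, on $\Omega_T'$, $\|g_B\|_T\le R'\varepsilon_T$ for all $B\in S_T$, where $R'$ is a constant.

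Let $\bar\Pi$ be $\Pi$ conditioned on $S_T$. Jensen's inequality gives
$$\log\int e^{\mathcal L}d\Pi\ge\log\Pi(S_T)+\int Z(g_B)\,d\bar\Pi-\frac T2\int\|g_B\|_T^2\,d\bar\Pi .$$
By (13) and Itô's isometry, the middle term on the right has first absolute moment $O(\sqrt N)$. Hence there is a constant $L_1$ such that, on $\Omega_T'$ and outside an event of probability $o(1)$,
$$\int e^{\mathcal L}d\Pi\ge e^{-L_1N}.\tag{14}$$

*Step 2: the tests.* Now take $\Theta_T$ and $D$ for $L=L_1+1$. By (9) and (i),
$$E_0\int_{\Theta_T^c}e^{\mathcal L}d\Pi\le e^{-(L_1+1)N}.\tag{15}$$
Write $g_B=\nabla(B-B_*)+g_{B_*}$ and use (12) and (iii). This gives a constant $R''$ such that, on $\Omega_T'$,
$$\|f\|_T\le C_1\|f\|_2+R''\varepsilon_T,\qquad\|f\|_2\le C_1\|f\|_T+R''\varepsilon_T\tag{16}$$
for every $f$ of the form $g_B$ or $g_B-g_{B'}$ with $B,B'\in\Theta_T$.

For $r=2^iM\varepsilon_T$, $i\ge0$, consider the shell $\{B\in\Theta_T:r\le\|g_B\|_2<2r\}$. If $M$ is large, we can apply (ii) $k=k(C_1)$ times to split it into at most $e^{kDN}$ cells of diameter at most $r/(32C_1^2)$. In each cell $U$ choose a point $B_U$, and write $g_U=g_{B_U}$. For large $M$, (16) shows that on $\Omega_T'$,
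$$\|g_U\|_T\ge\frac r{2C_1},\qquad\|g_B-g_U\|_T\le\frac r{16C_1}\le\frac18\|g_U\|_T\quad(B\in U).\tag{17}$$

We reject if $\mathcal L(B_U)>0$ for some cell. Observe that
$$\tfrac12\mathcal L(B_U)=Z(g_U/2)-\tfrac T2\|g_U/2\|_T^2-\tfrac T8\|g_U\|_T^2 .$$
By (9) and (17), the probability that $\Omega_T'$ occurs and we reject is at most
$$\sum_{i\ge0}\exp\Big(kDN-\frac{4^iM^2N}{32C_1^2}\Big),$$
which tends to zero for large $M$.

Suppose instead that $\Omega_T'$ occurs and we do not reject. For $B\in U$ and $f=g_B-g_U/2$,
$$\begin{aligned}\mathcal L(B)\le\mathcal L(B)-\tfrac12\mathcal L(B_U)&=Z(f)-\tfrac T2\|f\|_T^2-\tfrac T8\|g_U\|_T^2-\tfrac T2\langle g_B-g_U,g_U\rangle_T\\&\le Z(f)-\tfrac T2\|f\|_T^2-\frac{M^2N}{64C_1^2},\end{aligned}$$
where the last step uses (17). By (9), the expectation of $e^{\mathcal L(B)}$ on this event is at most $e^{-M^2N/(64C_1^2)}$. Integrating over $B$ and using (14) and (15), we obtain for large $M$
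$$E_0\Pi(\|g_B\|_2\ge M\varepsilon_T|X^T)\le\eta+o(1)+e^{-N}+e^{L_1N-M^2N/(64C_1^2)}=\eta+o(1).$$
Since $\eta$ is arbitrary, this proves (4).

Finally, suppose $B_0\in H^u$. By (3), $E_0\|f\|_T^2\lesssim\|f\|_{H^{u-1}}^2$. By approximation, (12) therefore holds almost surely on $\Omega_T$ for any fixed $f\in H^{u-1}$. Together with (iii) for $B_*$, this gives $\|g_{B_*}\|_T\lesssim\varepsilon_T$ on $\Omega_T$. We may then take $\eta=0$ with a fixed $R$, and hence a fixed $M$. ∎

### 4.3. Proof of Proposition 2.4

Let $U_T$ be a ball of radius $r_T$ centred at a fixed point of $\mathbb T^d$ other than $x_0$.

For $d\ge3$, take $r_T=(T\log T)^{-1/(d-2)}$. Up to time $T+1$, Brownian motion spends expected time $O(Tr_T^d)$ in the doubled ball. After hitting $U_T$, it spends expected time $\gtrsim r_T^2$ there within the next unit of time. So it hits $U_T$ before time $T$ with probability $O(Tr_T^{d-2})=o(1)$. For $d=2$, points are polar, and we choose $r_T$ so small that this probability is again $o(1)$.

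Let $h_T$ be a rescaled smooth mean-zero bump supported in $U_T$, with $\|\nabla h_T\|_2=T^\gamma\varepsilon_T$. Since $u<d/2$, for small $\gamma>0$ we have
$$\|h_T\|_{H^u}\lesssim T^\gamma\varepsilon_Tr_T^{-(u-1)_+}\lesssim\sqrt T\varepsilon_T.$$
The prior $(\delta_0+\delta_{h_T})/2$ thus satisfies (5) and (i)–(iii). If the path misses $U_T$, the posterior equals the prior. ∎

## 5. Proofs for Gaussian and $p$-exponential priors

We use two simple facts. First, for $h\in\dot C^1$ and $w=\nabla B_0-\nabla h$,
$$T\|w\|_T^2\le2\|\nabla h\|_\infty^2+2\int_0^1|\nabla B_0(X_t)|^2dt+\int_1^T|w(X_t)|^2dt .\tag{18}$$
The two integrals have expectations at most $A$ and $AT\|w\|_2^2$.

The second is the method of mixtures [6]. Suppose $E_0\sum_k\|f_k\|_T^2<\infty$, and put $\Gamma=(T\langle f_j,f_k\rangle_T)_{j,k}$. Then
$$P_0\Big(\big\|(Z(f_k))_k\big\|^2_{(I+\Gamma)^{-1}}>\log\det(I+\Gamma)+2z\Big)\le e^{-z}.\tag{19}$$
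To see this, apply (9) to $\sum_{k\le n}\theta_kf_k$ and integrate over $\theta\sim N(0,I_n)$. Letting $n\to\infty$ by Fatou's lemma gives
$$E_0\Big[\det(I+\Gamma)^{-1/2}\exp\big(\tfrac12\|(Z(f_k))_k\|^2_{(I+\Gamma)^{-1}}\big)\Big]\le1,$$
and Markov's inequality gives (19).

### 5.1. Proof of Theorem 2.1

*Step 1: coordinates.* Choose an orthonormal basis $(\phi_k)$ of $\mathbb H$ with $\langle\nabla\phi_j,\nabla\phi_k\rangle_2=\lambda_k1_{\{j=k\}}$. Under the prior, $B=\sum_k\theta_k\phi_k$ with independent standard normal $\theta_k$, and the series converges almost surely in $C^1$ [11, Theorem 2.6.10]. By (6), $\sum_k|\nabla\phi_k(x)|^2\le\kappa^2$. In particular, $\|\nabla h\|_\infty\le\kappa\|h\|_{\mathbb H}$ for $h\in\mathbb H$.

Integrating one coordinate at a time gives
$$-2\log\int e^{-\frac T2\|\nabla B-\nabla B_0\|_2^2}d\Pi=\sum_k\log(1+T\lambda_k)+\min_{h\in\mathbb H}\big\{T\|\nabla h-\nabla B_0\|_2^2+\|h\|_{\mathbb H}^2\big\}.\tag{20}$$
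Under (5), the left side is $O(T\varepsilon_T^2)$. Since $y/(1+y)\le\log(1+y)$, (5) implies (7).

*Step 2: the posterior.* Define
$$\Lambda=\operatorname{diag}(T\lambda_k),\qquad\Sigma=(T\langle\nabla\phi_j,\nabla\phi_k\rangle_T)_{j,k},\qquad H_k=\int_0^T\nabla\phi_k(X_t)\cdot dX_t .$$
Almost surely, $\Sigma$ is trace class and $H\in\ell^2$. The posterior law of $\theta$ is Gaussian, with mean $\hat\theta=(I+\Sigma)^{-1}H$ and covariance $(I+\Sigma)^{-1}$.

Indeed, replace $B$ in the likelihood by its $n$th partial sum. The claim, with $\Sigma$ and $H$ truncated, then follows by completing the square. For almost every path, these likelihoods converge $\Pi$-almost surely to $e^{\ell_T(B)}$. They are bounded in $L^2(\Pi)$ by $e^{|H|_2^2}$, so they also converge in $L^1(\Pi)$. The truncations of $\Sigma$ and $H$ converge in norm, and the claim follows.

Write $h_T=\sum_k\theta^*_k\phi_k$ and $w=\nabla B_0-\nabla h_T$. Put $\mathbf Z=(Z(\nabla\phi_k))_k$ and $\mathbf w=(T\langle\nabla\phi_k,w\rangle_T)_k$. Then $H=\Sigma\theta^*+\mathbf w+\mathbf Z$, so
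$$\hat\theta-\theta^*=(I+\Sigma)^{-1}(\mathbf w+\mathbf Z-\theta^*).$$
By the Cauchy–Schwarz inequality, $\langle\mathbf w,\theta\rangle\le\sqrt T\|w\|_T\|\theta\|_\Sigma$ for $\theta\in\ell^2$. Therefore
$$\|\hat\theta-\theta^*\|_{I+\Sigma}\le\sqrt T\|w\|_T+\|\mathbf Z\|_{(I+\Sigma)^{-1}}+\|h_T\|_{\mathbb H}.\tag{21}$$

*Step 3: comparison of $\Sigma$ and $\Lambda$.* Let $V_m$ be spanned by the $\nabla\phi_k$ with $2^{-m-1}<\lambda_k/\kappa^2\le2^{-m}$. If $\nabla h\in V_0+\dots+V_m$, then
$$\|\nabla h\|_\infty^2\le\kappa^2\|h\|_{\mathbb H}^2\le2^{m+1}\|\nabla h\|_2^2 .$$
So Lemma 4.3 applies with $a=1$, and $[\nabla h]_1\le\kappa\|h\|_{\mathbb H}$. By density of finite sums, there is $C_2=C_2(d,A,\kappa)$ such that, with probability at least $1-1/T$,
$$C_2^{-1}(I+\Lambda)\le I+\Sigma\le C_2(I+\Lambda).\tag{22}$$

We work on this event, and write $\nu_T$ for the sum in (7). Inversion reverses the order in (22). Hence the posterior covariance of $\nabla B$ in $L^2$ has operator norm at most $C_2/T$, and its trace satisfies
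$$C_2^{-1}\nu_T\le T^{-1}\operatorname{tr}\big(\Lambda(I+\Sigma)^{-1}\big)\le C_2\nu_T .\tag{23}$$

*Step 4: the noise.* Apply (19) to $f_k=\nabla\phi_k/\sqrt{1+T\lambda_k}$. By (22), $\Gamma\le C_2I$. Outside an event of probability $e^{-z}$,
$$\|\mathbf Z\|^2_{(I+\Sigma)^{-1}}\le C_2\sum_kZ(f_k)^2\le C_2(1+C_2)(\operatorname{tr}\Gamma+2z).$$
Here $\operatorname{tr}\Gamma=\int_0^T\psi(X_t)dt$, where $\psi=\sum_k|f_k|^2\le\kappa^2$ and $\int\psi=\nu_T$. Lemma 4.2 with $n=\tau=\delta=1$ gives $\operatorname{tr}\Gamma\le2AT\nu_T+\kappa^2(1+z)$, outside another event of probability $e^{-z}$.

Combine these bounds with (21)–(23). For $z\ge1$, with probability at least $1-1/T-2e^{-z}$,
$$E^\Pi\big[\|\nabla B-\nabla B_0\|_2^2\,\big|\,X^T\big]\lesssim\|w\|_2^2+\|w\|_T^2+\frac{\|h_T\|_{\mathbb H}^2}T+\nu_T+\frac zT .\tag{24}$$
By (18) and (7), $\|w\|_T=O_{P_0}(\varepsilon_T)$. This proves the first assertion.

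Under the additional hypotheses, $\|w\|_T\le C\varepsilon_T$ with probability tending to one, either directly or by (18). Take $z=T\varepsilon_T^2$ in (24). The posterior covariance has operator norm at most $C_2/T=o(\varepsilon_T^2)$, so Gaussian concentration gives (4) with constant $M_T$. ∎

### 5.2. Proof of Theorem 2.2(a)

From now on, $\varepsilon_T=T^{-s/(2s+d)}$, $N=T\varepsilon_T^2$ and $2^{Jd}\simeq N$. In the coordinates (2), the prior (8) is
$$\beta_{lj}=\sigma_l\xi_{lj},\qquad\sigma_l=N^{-1/p}2^{-l(s+d/2-d/p)}.$$

Take $J=\mathcal J$ and put $e_{lj}=2^{-l}\nabla\Phi_{lj}$. The span of the $e_{lj}$ with $l\le J$ has dimension $n\simeq N$. By (2), it satisfies (10) with $K\lesssim N\le T$. Proposition 4.1 shows that, with probability tending to one, $\|\nabla B\|_T\simeq|\beta|_2$ on this space. The posterior density is then proportional to $e^{-\mathcal U}$, where
$$\mathcal U(\beta)=-\ell_T(B)+\frac1p\sum_{l\le J,\,j}|\beta_{lj}/\sigma_l|^p$$
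is $cT$-strongly convex.

Let $h$ be the projection of $B_0$ onto the levels $l\le J$, let $\beta^*$ be its coefficients, and put $w=\nabla B_0-\nabla h$. A subgradient of $\mathcal U$ at $\beta^*$ is given by
$$\zeta_{lj}=-Z(e_{lj})-T\langle e_{lj},w\rangle_T+\sigma_l^{-p}|\beta^*_{lj}|^{p-1}\operatorname{sign}\beta^*_{lj}.$$
With probability tending to one, each of the three terms has squared Euclidean norm $\lesssim TN$.

For the first term, apply (19) to $e_{lj}/\sqrt T$ with $z=N$. For the second, the squared norm is $\lesssim T^2\|w\|_T^2$, and we use (18) with $\|w\|_2=o(\varepsilon_T)$ and $\|\nabla h\|_\infty^2\lesssim N$. For the third, Hölder's inequality and $|\beta_l^*|_2\lesssim2^{-ls}$ bound the squared norm by a multiple of
$$\sum_{l\le J}\sigma_l^{-2p}\,2^{ld(2-p)}|\beta_l^*|_2^{2(p-1)}\lesssim N^2\sum_{l\le J}2^{2ls}\lesssim TN .$$

Integration by parts gives $E^\Pi[\nabla\mathcal U(\beta)\cdot(\beta-\beta^*)|X^T]=n$. Strong convexity therefore yields
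$$cT\,E^\Pi\big[|\beta-\beta^*|_2^2\,\big|\,X^T\big]\le n+|\zeta|_2\,E^\Pi\big[|\beta-\beta^*|_2\,\big|\,X^T\big].$$
Hence $E^\Pi[|\beta-\beta^*|_2^2|X^T]\lesssim N/T=\varepsilon_T^2$. Under a $cT$-strongly log-concave law, a $1$-Lipschitz function exceeds its mean by $\varepsilon_T$ with probability at most $e^{-cN/2}$ [14, Chapter 5]. Since $\|w\|_2\lesssim\varepsilon_T$, the claim follows. ∎

### 5.3. Prior estimates and proof of Theorem 2.2(b)

Put $\tau_l=4d(l-J)_+$, and split $\xi=\xi'+\xi''$ with $\xi'_{lj}=\xi_{lj}1_{\{|\xi_{lj}|\le\tau_l\}}$. Given weights $\sigma_l\ge0$, let $B_1$ and $B_2$ have coefficients $\sigma\xi'$ and $\sigma\xi''$.

**Lemma 5.1.**

(a) *For every $L$ there is $D$ with $\Pr(|\xi''|_p^p>DN)\le e^{-LN}$.*

(b) *If $\gamma>d/2$ and $\sigma_l\lesssim T^{-1/2}2^{-(l-J)\gamma}$ for $l>J$, then $\|\nabla B_1\|_\infty\lesssim\varepsilon_T$.*

(c) *If this bound on $\sigma_l$ holds for all $l$, then there is $C$ such that, for all $\beta$ and with the convention $0/0=0$,*
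$$\Pr(|\sigma\xi-\beta|_2\le C\varepsilon_T)\ge\exp\big(-CN-|\beta/\sigma|_p^p/p\big).$$

*Proof.* (a) We have $E\exp(|\xi''_{lj}|^p/(2p))\le1+Ce^{-\tau_l/4}$, and $\sum_l2^{ld}e^{-\tau_l/4}\lesssim N$. Thus $E\exp(|\xi''|_p^p/(2p))\le e^{C'N}$, and Markov's inequality applies.

(b) By (2),
$$\|\nabla B_1\|_\infty\lesssim\sum_{l>J}2^{ld/2}\sigma_l\tau_l\lesssim T^{-1/2}2^{Jd/2}\simeq\varepsilon_T.$$

(c) The levels $l>J$ contribute $O(\varepsilon_T^2)$ to $E|\sigma\xi|_2^2$. So they have norm $O(\varepsilon_T)$ with probability at least $1/2$. Independently, all coordinates with $l\le J$ are at most $T^{-1/2}$ in modulus with probability at least
$$\exp\Big(-C\sum_{l\le J}2^{ld}(1+J-l)\Big)\ge e^{-C'N}.$$
This proves (c) for $\beta=0$. Shifting a centred ball by $\beta$ multiplies its probability by at least $\exp(-|\beta/\sigma|_p^p/p)$ [1, Proposition 2.11]. ∎

*Proof of Theorem 2.2(b).* Here $\sigma_l\simeq T^{-1/2}2^{-(l-J)\gamma}$ with $\gamma=s+d/2-d/p>d/2$. Moreover, $|\beta/\sigma|_p^p\simeq N\|B\|^p_{B^{s+1}_{pp}}$. Lemma 5.1(c), applied to the coefficients of $B_0$, gives (5).

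By Lemma 5.1(a) and (b), condition (i) of Theorem 2.3 holds for
$$\Theta_T=\{B_1+B_2:\|\nabla B_1\|_\infty\le D\varepsilon_T,\ \|B_2\|_{B^{s+1}_{pp}}\le D\}$$
with $D$ large. A ball of $B^{s+1}_{pp}$ has $H^1$ metric entropy $O(\varepsilon_T^{-d/s})=O(N)$ at radius $\varepsilon_T$ [8, Section 3.3], which gives (ii). Since $s>d/p$, the space $B^{s+1}_{pp}$ embeds in both $C^1$ and $H^{d/2+1}$. So (iii) holds with $u=d/2+1$, and $B_0\in H^u$. Theorem 2.3 applies. ∎

## 6. Proofs of the extensions

### 6.1. Proof of Theorem 3.1

We apply Theorem 2.3 with any $u$ such that $(d/2)\vee1<u\le d/2+1$. If $s>(d/2-1)_+$, we also take $u\le s+1$, so that $B_0\in H^u$. Given the hyperparameters, we use Lemma 5.1 with $p=2$ and $\sigma_l=2^{-l(\alpha+d/2)}1_{\{l\le\mathcal J\}}$. For prior (B), the normalising constant of the hyperprior lies between $ce^{-N}$ and $1$; the lower bound comes from integrating over $\alpha\ge s$.

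*Prior mass.* Under both priors, the event $\{s\le\alpha\le s+1/J,\ \mathcal J\ge J\}$ has probability at least $e^{-CN}$. On this event,
$$\sigma_l\le2^{-l(s+d/2)}\simeq T^{-1/2}2^{-(l-J)(s+d/2)}\qquad\text{for all }l,$$
and $\sigma_l\ge\frac122^{-l(s+d/2)}$ for $l\le J$. The projection of $B_0$ onto the levels $l\le J$ is within $O(\varepsilon_T)$ of $B_0$. Its coefficients $\beta^*$ satisfy $|\beta^*/\sigma|_2^2\lesssim2^{Jd}\|B_0\|_{H^{s+1}}^2$. Lemma 5.1(c) gives (5).

*Sieves.* Since $\sigma_l\le2^{-ld/2}$, we always have
$$\|B_2\|_{H^{d/2+1}}\lesssim|\xi''|_2.\tag{25}$$
Fix $L$, and let $k=k(L)$ be a large integer.

For (A), $\Pi(\mathcal J>J+k)\le e^{-(L+1)N}$. Apply Lemma 5.1(a) with $L+1$ in place of $L$ and $J+k$ in place of $J$. Then $B_1=0$ whenever $\mathcal J\le J+k$. Outside an event of probability $e^{-LN}$, $B$ thus lies in a fixed linear space of dimension $O(N)$, and $\|B\|_{H^u}\lesssim\sqrt N$ by (25). This gives (i)–(iii).

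For (B), put $\alpha_*=s-k/\log T$. Then $T^{d/(2\alpha_*+d)}\ge Ne^{2kd/(2s+d)^2}$, so $\Pi(\alpha<\alpha_*)\le e^{-(L+1)N}$. For $\alpha\ge\alpha_*$ and large $T$,
$$\sigma_l\lesssim T^{-1/2}2^{-(l-J)(s+d)/2}\qquad(l>J).$$
By Lemma 5.1(a) and (b), outside an event of probability $e^{-LN}$ we have $\|\nabla B_1\|_\infty\lesssim\varepsilon_T$ and $|\xi''|_2\lesssim\sqrt N$. With (25), this gives (i) and (iii). The coefficients of $B_2$ at levels $l>J$ have $\ell^2$ norm $\lesssim T^{-1/2}|\xi''|_2\lesssim\varepsilon_T$. So $B$ is within $O(\varepsilon_T)$ of the span of the levels $l\le J$, which gives (ii). ∎

### 6.2. Proof of Theorem 3.2

It suffices to treat a closed unit cube $\mathcal O$. There is $A$ such that
$$p_t(x,y)\le At^{-d/2}\quad(x\in\mathbb R^d,\ y\in\mathcal O,\ t\le1),\qquad p_1(x,y)\ge A^{-1}\quad(x,y\in\mathcal O).$$
Indeed, as a function of $(t,y)$, $p_t(x,y)/\mu_0(y)$ solves the heat equation of the generator and has $\mu_0$-integral one. Moser's local $L^1$–$L^\infty$ estimate gives the upper bound, and positivity and continuity give the lower bound [19].

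Apply the proof of Proposition 4.1 to fields that vanish outside $\mathcal O$. Only the lower bound in (11) changes. It becomes
$$\mathcal I_{j_*}\ge A^{-1}\Big(\int_0^{T-1}1_{\mathcal O}(X_t)dt\Big)I,$$
which is at least $cTI$ with probability tending to one, by the ergodic theorem. So the inequalities of Lemma 4.3 hold for such fields with probability tending to one.

Steps 1 and 2 of Section 5.1 give (20), the posterior formula and (21), now with $\lambda_k$ and $\Lambda$ defined through $L^2(\mu_0)$. Let $h_T$ be the minimiser in (20). Let $\Lambda_{\mathcal O}$ be the operator of the form $T\|\nabla h\|^2_{L^2(\mathcal O)}$ on $\mathbb H$. Since $\mu_0$ is bounded below on $\mathcal O$, we have $\Lambda_{\mathcal O}\lesssim\Lambda$.

The variance of $\nabla B(x)$ is bounded on $\mathcal O$. We can therefore apply Step 3 to the fields $1_{\mathcal O}\nabla h$, in a basis diagonalising $\Lambda_{\mathcal O}$. As $\|1_{\mathcal O}\nabla h\|_T\le\|\nabla h\|_T$, this gives $I+\Lambda_{\mathcal O}\lesssim I+\Sigma$ with probability tending to one. Consequently,
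$$\operatorname{tr}\big(\Lambda_{\mathcal O}(I+\Sigma)^{-1}\big)\lesssim\log\det(I+\Lambda_{\mathcal O})\lesssim\log\det(I+\Lambda)\le F_T .$$
By (21), $T$ times the posterior risk is then bounded by a multiple of
$$F_T+T\|w\|^2_{L^2(\mu_0)}+\|h_T\|_{\mathbb H}^2+T\|w\|_T^2+\|\mathbf Z\|^2_{(I+\Sigma)^{-1}}.$$

The second and third terms are at most $F_T$, by (20). Stationarity gives $E_0\|w\|_T^2=\|w\|^2_{L^2(\mu_0)}$. Hadamard's and Jensen's inequalities give
$$E_0\log\det(I+\Sigma)\le\sum_k\log(1+E_0\Sigma_{kk})=\log\det(I+\Lambda)\le F_T.$$
So the last term is $O_{P_0}(1+F_T)$, by (19). This proves the first assertion.

For the Matérn prior, let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, be a smooth partition of unity with $\chi$ supported in $[-1,1]^d$. Put
$$\mathcal O_j=j+[-2,2]^d,\qquad\omega_j=\sup_{\mathcal O_j}\mu_0,\qquad n_j=\|\chi_jB_0\|_{H^{s+1}}.$$
The $\omega_j$ decay faster than any power of $|j|$, while the $n_j$ grow at most polynomially.

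We have $\Lambda\le\sum_j\omega_j\Lambda_{\mathcal O_j}$, and the $k$th eigenvalue of $\Lambda_{\mathcal O_j}$ is $O(Tk^{-1-2s/d})$ [8, Section 3.3]. The map $M\mapsto\log\det(I+M)$ is monotone and subadditive on positive operators. Hence
$$\log\det(I+\Lambda)\lesssim\sum_j(T\omega_j)^{d/(2s+d)}\lesssim T^{d/(2s+d)}.$$

If $T\omega_j<1$, put $h_j=0$. Otherwise, let $h_j$ be the convolution of $\chi_jB_0$ with a smooth kernel of order greater than $s$, supported in the ball of radius $(T\omega_j)^{-1/(2s+d)}$. In both cases,
$$\sqrt T\,\|\nabla(h_j-\chi_jB_0)\|_{L^2(\mu_0)}+\|h_j\|_{\mathbb H}\lesssim(T\omega_j)^{d/(4s+2d)}n_j .$$
Summing over $j$ shows that the minimum in (20) is also $O(T^{d/(2s+d)})$. Thus $F_T\lesssim T^{d/(2s+d)}$. ∎
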